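\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{\roman*)},leftmargin=8mm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\calO}{\mathcal O}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Perfectly smooth varieties without smooth models}
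\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfect scheme is perfectly smooth if it is locally the perfection of a smooth scheme.
We show that it need not be so globally: in every characteristic $p>0$ and every even dimension $n\ge 2$ there is a perfectly smooth projective toric variety which is not the perfection of any smooth variety.
The obstruction is the parity of the $p$-adic valuation of a discriminant in crystalline cohomology.
For normal surfaces we express it as a sum over the singular points.
As an application we show that this valuation, for a surface singularity $z^p=f(x,y)$, has the same parity as the Milnor number of $f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $k$ be a perfect field of characteristic $p>0$.
Several moduli spaces of arithmetic interest, notably the Schubert varieties in the Witt vector affine Grassmannian \cite{Zhu,BS}, are naturally defined only as perfect $k$-schemes.
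To apply classical algebraic geometry to such a scheme one chooses a \emph{model}, or deperfection: a $k$-scheme of finite type with the given perfection.
Models are far from unique, and one would like to choose a model whose geometry is as good as that of the perfect scheme.
For properness this is always possible \cite[Proposition~A.1.8]{XZ}.

For smoothness the situation is less clear.
Zhu calls a perfect scheme \emph{perfectly smooth} if it is locally \'etale over the perfection of an affine space \cite[Definition~A.25]{Zhu}.
Smooth models then exist locally, which leads to the following local-to-global problem:
\begin{equation}\label{question}
\textit{Is every perfectly smooth variety the perfection of a smooth variety?}
\end{equation}
The answer is positive for curves, by normalization, and for perfect algebraic groups, cf.~\cite[Appendix~A]{Zhu} and \cite{CW}.
We are not aware of any earlier example separating the two notions.

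Question \eqref{question} can be stated without perfect schemes.
It asks whether a variety which locally admits finite radicial covers by smooth varieties also admits one globally.
In this form it is a gluing problem of the kind raised by Temkin's inseparable local uniformization \cite{Temkin} and by the search for purely inseparable resolutions \cite{AO}.
It is also an inseparable analogue of Fulton's question whether varieties with quotient singularities are global quotients, for which see \cite{GS}.

The difficulty in excluding smooth models is that all purely inseparable extensions of the function field, of arbitrary degree, must be excluded at once.
Coherent invariants such as the canonical class change with the model.
On the other hand, a perfectly smooth variety satisfies Poincar\'e duality in $\ell$-adic cohomology for $\ell\neq p$, just as a smooth one does.
In this paper we answer \eqref{question} negatively by means of an obstruction at the prime $p$.

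\subsection{Results}
Our main result is the following.

\begin{theorem}[Theorem~\ref{main}]\label{intro.main}
Let $p$ be a prime, and let $n\ge 2$ be even.
\begin{enumerate}
\item Let $X$ be the blow-up of $\PP^n_{\Fp}$ along the finite subscheme
\[
x_1=\dots=x_{n-1}=x_n^p=0
\]
of the standard affine chart.
The perfection of this projective toric variety is perfectly smooth.
It has no smooth model, even after extending scalars to an arbitrary perfect field.
\item Over an algebraically closed field of characteristic $p$, every smooth projective variety of dimension $n$ is birational to a projective variety whose perfection is perfectly smooth and has no smooth model.
\end{enumerate}
\end{theorem}

The models in i) are not assumed to be toric, or even rational.
The idea of the proof is as follows.
The middle crystalline cohomology of a smooth projective variety contains a self-dual lattice, so the discriminant of its intersection form has even valuation.
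Passing to another model multiplies the form by a power of $p$.
If the rank is even, this does not change the parity of the valuation.
The blow-up in i) adds a single class of square $-p$ to the cohomology of $\PP^n$, which produces even rank and odd valuation.

The parity argument for self-dual lattices is classical.
It explains why the N\'eron--Severi lattice of a supersingular K3 surface has discriminant $-p^{2\sigma}$ \cite{Artin,Ogus}.
Its topological counterpart occurs in the realization of rational homotopy types by manifolds \cite{Sullivan}.
What is used here in addition is that the parity survives perfection, whereas local smoothness of the perfection does not force it to be even.

For surfaces we compute the obstruction for arbitrary normal singularities.
If $x$ is a point of a normal surface, let $\Delta(x)$ be the absolute value of the determinant of the intersection matrix of the exceptional curves in a resolution of $x$.
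We write $v$ for the $p$-adic valuation and $b_i$ for $\ell$-adic Betti numbers.

\begin{theorem}[Theorems~\ref{surfaces} and~\ref{milnor}]\label{intro.surfaces}
Let $k$ be algebraically closed.
\begin{enumerate}
\item Let $X$ be a normal projective surface over $k$.
If $b_2(X)$ is even and $\sum_x v(\Delta(x))$ is odd, then the perfection of $X$ has no smooth model.
\item For an isolated singularity $z^p=f(x,y)$ one has
\[
v(\Delta)\equiv \dim_k k[[x,y]]/(\partial_xf,\partial_yf)\pmod 2 .
\]
\end{enumerate}
\end{theorem}

Part ii) makes the obstruction computable without resolving such singularities.
The statement is local, but we deduce it from the global congruence underlying i).

Finally, the obstruction can disappear after taking a product with a smooth variety.

\begin{proposition}[Proposition~\ref{product}]\label{intro.product}
Let $X$ be as in Theorem~\ref{intro.main}~i\textup{)}, and let $E$ be a supersingular elliptic curve over $\Fp$.
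Then the perfection of $X\times E$ has a smooth projective model.
\end{proposition}

Thus a perfectly smooth proper morphism may fail to have a smooth model even if both its source and its target have one.
We do not decide \eqref{question} for varieties of odd dimension $\ge3$, nor whether the parity obstruction is the only one in even dimension, cf.~Remark~\ref{open}.

\section{Models and discriminants}

\subsection{Recollections on perfect schemes}
A \emph{variety} is a geometrically integral separated scheme of finite type over the perfect field $k$.
For a $k$-scheme $Y$ and $m\in\Z$, let $Y^{(m)}$ be the base change of $Y$ along the $m$-th power of the Frobenius automorphism of $k$.
The perfection of $Y$ is the limit along the relative Frobenius maps,
\[
Y^\perf=\lim\big(\dots\to Y^{(-2)}\to Y^{(-1)}\to Y\big).
\]
The projections $Y^\perf\to Y^{(-m)}$ are universal homeomorphisms.
Perfection commutes with fibre products and preserves \'etale maps.
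It turns universal homeomorphisms into isomorphisms \cite[Lemmas~3.4 and~3.8]{BS}.

\begin{definition}
A \emph{smooth model} of a perfect $k$-scheme $P$ is a smooth $k$-scheme $Y$ of finite type together with a $k$-isomorphism $Y^\perf\cong P$.
We call $P$ \emph{perfectly smooth} if it admits, \'etale locally, an \'etale map to $(\A^n_k)^\perf$ for some $n$.
\end{definition}

A map of finite type $k$-schemes is a universal homeomorphism if and only if it is finite, radicial and surjective.
Such a map induces an isomorphism on $\ell$-adic cohomology.
If source and target are varieties, its degree is a power of $p$.
The next lemma is standard.
It is an instance of the description of perfection as the localization at these maps \cite[\S2.3]{RS}, and we include the argument.

\begin{lemma}\label{models}
For a projective variety $X$ over $k$, the following are equivalent.
\begin{enumerate}
\item The perfect scheme $X^\perf$ has a smooth model.
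\item There is a universal homeomorphism $Y\to X$ from a smooth projective variety.
\item There is a universal homeomorphism $X\to Y'$ to a smooth projective variety.
\end{enumerate}
\end{lemma}

\begin{proof}
Both ii) and iii) imply i), by passing to perfections.
Conversely, let $Y_0$ be a smooth model.
Since $X$ is of finite presentation, the map $Y_0^\perf\cong X^\perf\to X$ factors through a map $Y_0^{(-m)}\to X$ for some $m\geq 0$.
The latter is a universal homeomorphism, because $Y_0^\perf$ maps to its source and to its target by universal homeomorphisms.
In particular it is finite, so $Y_0$ and all its twists are smooth projective varieties.
This proves ii).
Exchanging the roles of $X$ and $Y_0$ gives a universal homeomorphism $X^{(-m')}\to Y_0$.
Its twist $X\to Y_0^{(m')}$ proves iii).
\end{proof}

A smooth model remains one after extension of the perfect base field.
To exclude smooth models we may therefore work over an algebraic closure.
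\emph{From now on $k$ is algebraically closed, unless we specify the base field $\Fp$.}

\subsection{Recollections on crystalline cohomology}\label{crystalline}
Let $W=W(k)$ and $K=W[1/p]$, and let $v$ be the valuation of $K$ with $v(p)=1$.
For a smooth projective variety $Y$ of dimension $n$ we put
\[
\HH^i(Y):=\HH^i_{\mathrm{crys}}(Y/W)\otimes_W K .
\]
We use the following three facts.
\begin{enumerate}
\item The functor $\HH^*$ is a Weil cohomology theory, with a trace $\tr_Y\colon \HH^{2n}(Y)\to K$ and with cycle classes compatible with pullback, pushforward and products \cite{Berthelot,GM}.
In particular, traces of products of divisor classes are intersection numbers.
If $g\colon Y'\to Y$ is generically finite of degree $d$, then $\tr_{Y'}\circ g^*=d\cdot\tr_Y$.
\item The pairing $(\alpha,\beta)\mapsto\tr_Y(\alpha\beta)$ induces a perfect $W$-valued pairing between $\HH^i_{\mathrm{crys}}(Y/W)$ and $\HH^{2n-i}_{\mathrm{crys}}(Y/W)$, both taken modulo torsion.
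This is a consequence of integral Poincar\'e duality \cite[Ch.~VII, \S2.1]{Berthelot}.
\item The dimension of $\HH^i(Y)$ is the $\ell$-adic Betti number $b_i(Y)$, for any $\ell\ne p$ \cite{KM}.
\end{enumerate}

\subsection{The parity of the discriminant}

\begin{definition}
Let $V$ be a finite-dimensional $K$-vector space with a non-degenerate symmetric bilinear form.
We put
\[
\delta(V):=v(\det M)\bmod 2\ \in\ \Z/2,
\]
where $M$ is the Gram matrix of a basis of $V$.
\end{definition}

A change of basis multiplies $\det M$ by a square, so $\delta(V)$ is well-defined.
For $\lambda\in K^\times$ let $V\langle\lambda\rangle$ be the same space with the form multiplied by $\lambda$, and let $\langle\lambda\rangle$ be the line with Gram matrix $(\lambda)$.
Then
\begin{equation}\label{rules}
\delta(V\perp V')=\delta(V)+\delta(V'),\qquad
\delta(V\langle\lambda\rangle)=\delta(V)+v(\lambda)\dim V .
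\end{equation}

\begin{proposition}\label{even}
Let $Y$ be a smooth projective variety of even dimension $n$.
\begin{enumerate}
\item The intersection form on $\HH^n(Y)$ satisfies $\delta(\HH^n(Y))=0$.
\item Let $g\colon Y'\to Y$ be a generically finite surjection of degree $d$ from a smooth projective variety.
Let $N\subset \HH^n(Y')$ be a non-degenerate subspace which is orthogonal to $g^*\HH^n(Y)$ and has dimension $b_n(Y')-b_n(Y)$.
Then
\[
\delta(N)\equiv v(d)\,b_n(Y)\pmod 2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The form is symmetric because $n$ is even.
By \S\ref{crystalline}~ii), a basis of $\HH^n_{\mathrm{crys}}(Y/W)$ modulo torsion has a Gram matrix which is invertible over $W$.
This proves i).

For ii), the map $g^*$ multiplies the form by $d$.
Hence it is injective and its image is a non-degenerate subspace.
Counting dimensions by \S\ref{crystalline}~iii) gives
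\[
\HH^n(Y')\cong \HH^n(Y)\langle d\rangle\perp N .
\]
Now apply \eqref{rules}, and use i) for both $Y$ and $Y'$.
\end{proof}

\begin{corollary}
Let $g\colon Y'\to Y$ be a universal homeomorphism of smooth projective varieties of even dimension $n$.
If $b_n(Y)$ is odd, then the degree of $g$ is an even power of $p$.
\end{corollary}

\begin{proof}
The Betti numbers of $Y$ and $Y'$ agree, so Proposition~\ref{even}~ii) applies with $N=0$.
\end{proof}

\section{Blow-ups of finite subschemes}

Let $S$ be a smooth projective variety of even dimension $n=2m\ge2$.
Let
\[
Z=Z_1\sqcup\dots\sqcup Z_r\subset S
\]
be a finite subscheme, where each $Z_i$ is supported at a single point $z_i$ and is cut out there by a regular sequence of length $n$.
We write $\lambda_i$ for the length of $Z_i$, and
\[
\pi\colon X=\Bl_ZS\to S
\]
for the blow-up.
Then $X$ is a projective variety.

\subsection{Perfect smoothness}

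\begin{lemma}\label{perfectly.smooth}
Suppose that each $Z_i$ is defined by an ideal $(t_1^{q_1},\dots,t_n^{q_n})$, where $t_1,\dots,t_n$ is a regular system of parameters at $z_i$ and the $q_j\geq 1$ are powers of $p$.
Then $X^\perf$ is perfectly smooth.
More precisely, it has smooth models locally in the Zariski topology.
\end{lemma}

\begin{proof}
Away from the exceptional locus, $X$ is smooth.
Choose an open neighbourhood $U$ of $z_i$ which contains no other point of $Z$, on which $t=(t_1,\dots,t_n)\colon U\to\A^n$ is \'etale, and in which $z_i$ is the only zero of $t$.
Let
\[
\varphi\colon\A^n\to\A^n,\qquad (x_1,\dots,x_n)\mapsto(x_1^{q_1},\dots,x_n^{q_n}).
\]
The map $\varphi\circ t$ is flat, and $Z_i$ is its fibre over the origin.
Since blow-ups commute with flat base change,
\[
\pi^{-1}(U)=U\times_{\varphi\circ t,\,\A^n}\Bl_0\A^n .
\]
The perfection of $\varphi$ is an isomorphism.
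Hence $\pi^{-1}(U)^\perf$ is \'etale over $(\Bl_0\A^n)^\perf$.
By the topological invariance of the \'etale site, it is the perfection of a scheme which is \'etale over the smooth variety $\Bl_0\A^n$.
\end{proof}

\subsection{The congruence}
Let $E_i=\pi^{-1}(Z_i)$, an effective Cartier divisor on $X$.
Since $Z_i$ is regularly embedded, we have $E_i\cong\PP^{n-1}_{Z_i}$, and $\calO_X(-E_i)$ restricts to $\calO(1)$ on it.

\begin{lemma}\label{numerics}
We have $(E_i^n)=-\lambda_i$ and $b_n(X)=b_n(S)+r$.
\end{lemma}

\begin{proof}
The fundamental cycle of $E_i$ is $\lambda_i[\PP^{n-1}_k]$.
Therefore $(E_i^n)=(-1)^{n-1}\lambda_i=-\lambda_i$.

Put $D=\bigsqcup_i E_i$.
The map $\pi$ is proper and is an isomorphism over $S\setminus Z$, and $Z$ has no cohomology in positive degrees.
Proper base change therefore gives an exact sequence
\[
\HH^{n-1}(D,\Q_\ell)\to \HH^n(S,\Q_\ell)\to \HH^n(X,\Q_\ell)\to \HH^n(D,\Q_\ell).
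\]
The first term vanishes because $n-1$ is odd.
The last term has dimension $r$ because $1\le m\le n-1$, and it is spanned by the restrictions of the classes $c_1(\calO_X(E_i))^m$.
\end{proof}

\begin{proposition}\label{congruence}
Let $f\colon Y\to X$ be a universal homeomorphism of degree $p^a$ from a smooth projective variety.
Then
\begin{equation}\label{congruence.eq}
\sum_{i=1}^r v(\lambda_i)\equiv a\,\big(b_n(S)+r\big)\pmod 2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $g=\pi\circ f\colon Y\to S$.
This is a generically finite map of degree $p^a$ between smooth projective varieties.
Consider the classes
\[
\gamma_i:=c_1\big(f^*\calO_X(E_i)\big)^m\in \HH^n(Y).
\]
The class $\gamma_i$ is represented by an $m$-dimensional cycle supported on $g^{-1}(z_i)$.
As $m\ge1$, the pushforward of this cycle to $S$ is zero.
Hence for all $\alpha\in \HH^n(S)$ we have
\[
\tr_Y(g^*\alpha\cdot\gamma_i)=\tr_S(\alpha\cdot g_*\gamma_i)=0 .
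\]
For $i\ne j$ the supports are disjoint, so $\tr_Y(\gamma_i\gamma_j)=0$.
Finally, the projection formula for intersection numbers of Cartier divisors and Lemma~\ref{numerics} give
\[
\tr_Y(\gamma_i^2)=\big((f^*E_i)^n\big)=-p^a\lambda_i .
\]
Thus the $\gamma_i$ span a subspace
\[
N\cong\langle-p^a\lambda_1\rangle\perp\dots\perp\langle-p^a\lambda_r\rangle
\]
which is orthogonal to $g^*\HH^n(S)$.
Since $f$ is a universal homeomorphism, we have $b_n(Y)=b_n(X)=b_n(S)+r$.
So Proposition~\ref{even}~ii) applies and yields
\[
ra+\sum_i v(\lambda_i)\equiv a\,b_n(S)\pmod 2,
\]
which is \eqref{congruence.eq}.
\end{proof}

\subsection{The counterexamples}

\begin{theorem}\label{main}
Let $n\ge2$ be even.
\begin{enumerate}
\item Let $X$ be the blow-up of $\PP^n_{\Fp}$ along the subscheme $V(x_1,\dots,x_{n-1},x_n^p)\subset\A^n\subset\PP^n$.
Then $X^\perf$ is perfectly smooth.
For no perfect field $k'\supset\Fp$ does $(X_{k'})^\perf$ have a smooth model.
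\item Let $S$ be a smooth projective variety of dimension $n$ over $k$.
There is a subscheme $Z\subset S$, supported in at most two points, such that $(\Bl_ZS)^\perf$ is perfectly smooth and has no smooth model.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with ii).
Choose a point $z_1$ with parameters $t_1,\dots,t_n$, and let $Z_1=V(t_1,\dots,t_{n-1},t_n^p)$, which has length $p$.
If $b_n(S)$ is odd, put $Z=Z_1$.
If $b_n(S)$ is even, let $Z$ be the union of $Z_1$ and one further reduced point.
By Lemma~\ref{perfectly.smooth}, the perfection of the blow-up is perfectly smooth.

In both cases $b_n(S)+r$ is even and $\sum_i v(\lambda_i)=1$.
Thus \eqref{congruence.eq} fails for every integer $a$.
By Proposition~\ref{congruence} and Lemma~\ref{models} there is no smooth model.

For i), the proof of Lemma~\ref{perfectly.smooth} works over $\Fp$, with $U=\A^n$.
A smooth model over $k'$ would give one over an algebraic closure of $k'$.
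This is excluded by the argument just given, since $b_n(\PP^n)=1$.
\end{proof}

\begin{example}
The hypothesis on the Betti number cannot be dropped.
Let $X_1$ be the blow-up of $\PP^1\times\PP^1$ along $V(x,y^p)$.
It is the base change of the ordinary blow-up of the origin along $(x,y)\mapsto(x,y^p)$, so $X_1^\perf$ has a smooth model.
Here $b_2(X_1)=3$.
If we blow up in addition a reduced point outside the exceptional curve, then $b_2=4$, and by Proposition~\ref{congruence} there is no smooth model.
Thus blowing up a smooth point can destroy the existence of smooth models.
\end{example}

\section{Normal surfaces}

\subsection{The global formula}
Let $X$ be a normal projective surface, and let $\rho\colon\widetilde X\to X$ be a resolution.
For a closed point $x\in X$, the irreducible curves in $\rho^{-1}(x)$ have a negative definite intersection matrix \cite{Mumford}.
We denote the absolute value of its determinant by $\Delta(x)$, with the convention that the empty matrix has determinant $1$.
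Blowing up a point of $\rho^{-1}(x)$ adds an orthogonal summand of square $-1$ to the lattice spanned by these curves.
Hence $\Delta(x)$ is independent of $\rho$.
It depends only on the completed local ring at $x$, and it equals $1$ if $x$ is a smooth point.

\begin{theorem}\label{surfaces}
Let $X$ be a normal projective surface.
If $f\colon X\to Y$ is a universal homeomorphism of degree $p^a$ to a smooth projective surface, then
\begin{equation}\label{surface.eq}
\sum_{x\in X} v(\Delta(x))\equiv a\,b_2(X)\pmod 2 .
\end{equation}
In particular, if $b_2(X)$ is even and the sum on the left is odd, then $X^\perf$ has no smooth model.
\end{theorem}

\begin{proof}
Put $g=f\circ\rho$.
Let $C_1,\dots,C_s$ be the exceptional curves of $\rho$, let $C$ be their union, and let $N\subset \HH^2(\widetilde X)$ be the span of their classes.
By negative definiteness, $N$ is non-degenerate of dimension $s$, and $\delta(N)$ is the left hand side of \eqref{surface.eq}.
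Since $g$ contracts each $C_j$, the space $N$ is orthogonal to $g^*\HH^2(Y)$.

It remains to compare Betti numbers.
Proper base change gives an exact sequence
\[
\HH^2(X,\Q_\ell)\to \HH^2(\widetilde X,\Q_\ell)\to \HH^2(C,\Q_\ell).
\]
The last term has dimension $s$, and the second map is surjective because the intersection matrix is invertible.
Under the isomorphism $f^*$, the first map becomes $g^*$.
It is therefore injective, as $g$ is a generically finite surjection of smooth projective surfaces.
Thus
\[
b_2(\widetilde X)=b_2(X)+s=b_2(Y)+s,
\]
and Proposition~\ref{even}~ii) gives \eqref{surface.eq}.
The last assertion follows by Lemma~\ref{models}.
\end{proof}

\begin{corollary}\label{toric}
Let $X$ be a complete toric surface whose fan has $c$ two-dimensional cones, of multiplicities $p^{e_1},\dots,p^{e_c}$.
Then $X^\perf$ is perfectly smooth.
If $c$ is even and $e_1+\dots+e_c$ is odd, it has no smooth model.
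\end{corollary}

\begin{proof}
The primitive generators of the $i$-th cone span a sublattice of index $p^{e_i}$.
The corresponding toric map from $\A^2$ to the affine chart of this cone is a universal homeomorphism.
This proves perfect smoothness.
The surface $X$ is projective with $b_2(X)=c-2$, and the Hirzebruch--Jung resolution of the $i$-th fixed point has determinant $\pm p^{e_i}$ \cite[\S\S2.6, 5.2]{Fulton}.
Now apply Theorem~\ref{surfaces}.
\end{proof}

\begin{example}
For $n=2$, the surface in Theorem~\ref{main}~i) has the rays
\[
(1,0),\quad (p,1),\quad (0,1),\quad (-1,-1),
\]
and its cones have multiplicities $1,p,1,1$.
Its only singularity is a rational double point of type $A_{p-1}$.
For $p=2$ it is the blow-up of $\PP(1,1,2)$ at a smooth point.
The same fan is used in \cite{GS} to show that a toric variety need not be a \emph{toric} quotient of a smooth toric variety by a finite group.
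\end{example}

\subsection{The local terms}
The basic examples of singularities with perfectly smooth perfection are the hypersurfaces $z^p=f(x,y)$, since the projection to the $(x,y)$-plane is a universal homeomorphism.
They are known as Zariski singularities, cf.~\cite[\S1]{Schroer}.
We now compute their contribution to \eqref{surface.eq}.

\begin{theorem}\label{milnor}
Let $f\in(x,y)\subset k[[x,y]]$ have finite Milnor number
\[
\mu:=\dim_k k[[x,y]]/(\partial_xf,\partial_yf).
\]
Then the singularity $R=k[[x,y,z]]/(z^p-f)$ satisfies $v(\Delta)\equiv\mu\pmod 2$.
\end{theorem}

\begin{proof}
We realize $R$ on an inseparable cover of $\PP^2$ which is otherwise general.
The analysis of general covers is the usual one, cf.~\cite[\S V.5]{Kollar}.

The ideal $(z^p-f,\partial_xf,\partial_yf)$ has finite colength in $k[[x,y,z]]$.
By finite determinacy for power series of finite Tjurina number \cite{BGM}, there is an integer $M$ such that adding an element of $(x,y)^M$ to $f$ does not change the isomorphism class of $R$.
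Enlarging $M$, we may assume
\[
(x,y)^{M-1}\subset(x,y)\cdot(\partial_xf,\partial_yf).
\]
By Nakayama's lemma, such a change of $f$ then also preserves $\mu$.

Choose $d\ge M+2$ divisible by $p$.
Let $\mathcal A$ be the affine space of polynomials of degree $\le d$ which are congruent to $f$ modulo $(x,y)^M$.
We view them as sections of $\calO_{\PP^2}(d)$, and we write $o\in\PP^2$ for the origin.
The transition functions of $\calO(d)$ are $p$-th powers, so each $F\in\mathcal A$ has a differential
\[
\mathrm dF\in \HH^0\big(\PP^2,\Omega^1(d)\big).
\]
Its zeros are the critical points of $F$.
We call a critical point non-degenerate if the quadratic part of the Taylor expansion of $F$ there is a product of two independent linear forms.

We claim that for general $F\in\mathcal A$, all critical points other than $o$ are non-degenerate.
Let $P\neq o$, and choose a linear form $L$ vanishing at $o$ but not at $P$.
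We may add to $F$ any product $L^MG$ with $G$ a form of degree $d-M\ge2$.
Hence $\mathcal A$ surjects onto the space of $2$-jets at $P$.
In this space, the jets with a degenerate critical point have codimension $3$.
Indeed, the two linear terms must vanish, and so must the discriminant of the quadratic part.
Since $P$ varies in dimension $2$, the claim follows.

Fix such an $F$, and let $X$ be the surface $z^p=F$ in the total space of $\calO(d/p)$.
The projection $X\to\PP^2$ is a universal homeomorphism of degree $p$, so $b_2(X)=1$.
The surface $X$ is smooth away from the critical points, which are isolated.
Being locally a hypersurface, it is therefore normal.
Its completed local ring over $o$ is isomorphic to $R$.

Let $s$ be the number of the remaining critical points.
At each of them, $F$ has the form $c^p+u_1u_2$ in suitable formal coordinates, with $c\in k$.
Hence $\mathrm dF$ has a simple zero there, and $X$ has the singularity $(z-c)^p=u_1u_2$.
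This is of type $A_{p-1}$, so it has $\Delta=p$.
Theorem~\ref{surfaces} now gives
\[
v(\Delta(R))+s\equiv1\pmod 2 .
\]
On the other hand, counting the zeros of $\mathrm dF$ gives
\[
\mu+s=c_2\big(\Omega^1_{\PP^2}(d)\big)=d^2-3d+3\equiv1\pmod 2 .
\]
The theorem follows by comparing the two congruences.
\end{proof}

\begin{example}
The theorem can be checked directly on rational double points.
\[
\begin{array}{c|c|c|c|c}
p & f & \text{type} & \Delta & \mu\\ \hline
\text{any} & xy & A_{p-1} & p & 1\\
2 & x^3+y^3 & D_4 & 4 & 4\\
2 & x^3+xy^3 & E_7 & 2 & 7\\
3 & x^2+y^4 & E_6 & 3 & 3\\
5 & x^2+y^3 & E_8 & 1 & 2
\end{array}
\]
\end{example}

Combining Theorems~\ref{surfaces} and~\ref{milnor} we obtain the following criterion.

\begin{corollary}
Let $X$ be a normal projective surface whose singularities are formally of the type considered in Theorem~\ref{milnor}, with Milnor numbers $\mu_1,\dots,\mu_s$.
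If $b_2(X)$ is even and $\mu_1+\dots+\mu_s$ is odd, then $X^\perf$ has no smooth model. \qed
\end{corollary}

\section{Products with elliptic curves}

In this section we show that the existence of a smooth model for a product does not pass to the factors.
The construction is the familiar one of dividing by a diagonal action which is free on one factor, as for bielliptic surfaces.
By a \emph{smooth model of a morphism} of perfect schemes we mean a smooth morphism of finite type schemes with the given perfection.

\begin{proposition}\label{product}
Let $X$ be the variety over $\Fp$ in Theorem~\ref{main}~i\textup{)}, and let $E$ be a supersingular elliptic curve over $\Fp$.
\begin{enumerate}
\item The perfect scheme $(X\times E)^\perf$ has a smooth projective model.
\item The projection $(X\times E)^\perf\to E^\perf$ is perfectly smooth, but has no smooth model.
\end{enumerate}
\end{proposition}

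\begin{proof}
The kernel of the Frobenius of $E$ is isomorphic to $\alpha_p$, and it acts freely on $E$ by translations.
The group scheme $\alpha_p$ also acts linearly on $\PP^n$, by translating the affine coordinate $x_n$.
The centre
\[
Z=V(x_1,\dots,x_{n-1},x_n^p)
\]
of the blow-up is a free orbit for this action.

The diagonal action on $\PP^n\times E$ is free.
Hence the quotient map
\[
q\colon\PP^n\times E\to Q:=(\PP^n\times E)/\alpha_p
\]
is an $\alpha_p$-torsor over a projective variety.
In particular, $q$ is a flat universal homeomorphism.
Since regularity descends along faithfully flat maps, $Q$ is smooth.
The closed subscheme $\Gamma:=(Z\times E)/\alpha_p$ of $Q$ is isomorphic to $E$, so $\Bl_\Gamma Q$ is smooth and projective.
We have $q^{-1}(\Gamma)=Z\times E$, and flat base change gives
\[
X\times E=\Bl_{Z\times E}(\PP^n\times E)=\Bl_\Gamma Q\times_Q(\PP^n\times E).
\]
Thus $X\times E\to\Bl_\Gamma Q$ is a universal homeomorphism, which proves i).

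The projection in ii) is a base change of the structural map of $X^\perf$, so it is perfectly smooth.
A closed fibre of a smooth model would be a smooth model of $(X_{k'})^\perf$ for a finite field $k'$.
This contradicts Theorem~\ref{main}~i).
\end{proof}

\begin{remark}
Our examples do not obstruct purely inseparable resolutions in the sense of \cite{AO,Temkin}, since those are allowed to contract subvarieties.
They show that such contractions cannot be avoided in general, even for a variety which has finite radicial smooth covers near each of its points.
\end{remark}

\begin{remark}\label{open}
Two cases of \eqref{question} remain undecided.
In odd dimension the middle intersection form is alternating, so the invariant $\delta$ gives no information, and by Proposition~\ref{product} a product with a curve need not give a counterexample.
We do not know whether every perfectly smooth projective threefold has a smooth model.
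In even dimension we do not know whether the parity condition is sufficient, even for the toric surfaces of Corollary~\ref{toric}.
\end{remark}

\end{document}
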